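\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The probabilistic intuition on random boards]{The probabilistic intuition for Maker-Breaker and Walker-Breaker games on random boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

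\begin{abstract}
The probabilistic intuition predicts that Maker wins a positional game whenever a random subset of the board, of the density that she can expect to claim, contains a winning set. If Maker claims one element per move, this often fails. We prove that it becomes true for every game as her bias grows. If $\cF$ is any increasing family on $N$ elements with threshold $p_c$, then Maker is likely to win the $(m:b)$ game on a random board of density $p\gg b\,p_c(Np_c)^{1/m}$. The exponent $1/m$ is optimal for every $m\geq2$.

We extend this to Walker-Breaker games on $G_{n,p}$. With a constant bias depending only on $\eps$, Walker obtains every increasing graph property within a factor $n^{\eps}$ of its threshold (or of $1/n$, if that is larger). No resilience is assumed. Finally, we show that for $p\geq n^{-1/2+\eps}$ bias $2$ is enough for Walker to occupy the square of a Hamilton cycle. This solves a problem of Clemens, Gupta and Mogge.
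\end{abstract}

\maketitle

\section{Introduction}

In the \emph{$(m:b)$ Maker-Breaker game} on a finite \emph{board} $X$ with a family $\cF\subseteq 2^X$ of \emph{winning sets}, two players take turns in claiming free elements of $X$. Maker moves first and claims at most $m$ elements per move, and Breaker claims at most $b$. Maker wins if her elements ever include a winning set. We may therefore assume that $\cF$ is increasing, and we also assume that $\varnothing\notin\cF$ and $X\in\cF$.

Let $X_p$ be the random subset of $X$ that contains each element independently with probability $p$. The \emph{threshold} $p_c=p_c(\cF)$ is defined by $\Prob(X_{p_c}\in\cF)=1/2$. The main example is $X=E(K_n)$, for which $X_p$ is the random graph $G_{n,p}$.

\medskip

{\bf The probabilistic intuition.} Chv\'atal and Erd\H{o}s~\cite{CE} discovered that the largest $b$ for which Maker wins the $(1:b)$ connectivity game on $K_n$ has order $1/p_c$, just as if both players moved at random. This is now known to be asymptotically exact, both for connectivity~\cite{GS} and for Hamiltonicity~\cite{K11}. Likewise, Maker wins the $(1:1)$ versions of these games on $G_{n,p}$ as soon as $p\geq(1+o(1))p_c$, see~\cite{HKSS,SS}. A central question of the area is how far this \emph{probabilistic intuition} reaches. In the $H$-game~\cite{BL,NSS}, the clique-factor game~\cite{LN} and the diameter game~\cite{BMP}, Breaker beats the prediction by a polynomial factor.

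The general methods on Maker's side are due to Bednarska and {\L}uczak~\cite{BL}, to Ferber, Krivelevich and Naves~\cite{FKN}, and to Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{ABKNP}. They let Maker claim \emph{most} of a random graph. Hence they need a resilience theorem for each new property, and many properties are not resilient near their threshold. For Picker-Chooser games, Nenadov~\cite{N} recently proved that the threshold bias is always $\Omega(1/p_c)$. The examples above show that this is false for $(1:b)$ Maker-Breaker games.

Our first result says that all such failures fade as Maker's bias grows. The reason is that she can then claim \emph{all} of a random set. We are not aware of an earlier criterion of this kind for Maker that applies to arbitrary families.

\begin{thm}\label{thm:maker}
Let $\cF$ be an increasing family on a set $X$ of size $N$, let $m,b\in\mathbb N$ and let $0<q\leq p\leq1$. Then
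\[
\Prob\big(\text{Maker wins the $(m:b)$ game on }X_p\big)\ \geq\ \Prob(X_q\in\cF)-qN\Big(1-\big(1-\tfrac qp\big)^b\Big)^m .
\]
\end{thm}

An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as the board grows.

\begin{cor}\label{cor:maker}
For every increasing family $\cF$ on $N$ elements the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item Maker wins the $(m:b)$ game on $X$ if $b\leq p_c^{-1}(4Np_c)^{-1/m}$. In particular, she wins if $m\geq\log_2(4N)$ and $b\leq 1/(2p_c)$.
\item Maker a.a.s.\ wins the $(m:b)$ game on $X_p$ if $p=\omega\big(b\,p_c(Np_c)^{1/m}\big)$.
\item For fixed $b$ and $\delta>0$ there is $C=C(b,\delta)$ such that, if a.a.s.\ $X_q\in\cF$, then Maker a.a.s.\ wins the $(m:b)$ game on $X_p$ for $p\geq(1+\delta)q$ and $m\geq C\ln N$.
\end{enumerate}
\end{cor}

Maker cannot win on a board that contains no winning set. So by (iii), for a logarithmic bias $m$ and fixed $b$, every sharp threshold is also the threshold of the corresponding game, up to a factor $1+\delta$.

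The dependence on $m$ in (i) and (ii) cannot be improved. For (i), fix $m$, let the board consist of many groups of $m+1$ boxes of size $s$, and let Maker's aim be to meet all boxes of some group. Then $p_c^{-1}(Np_c)^{-1/m}=\Theta(s)$, while Breaker wins with bias $ms$ by taking a whole box from every group that Maker enters. For (ii) there is a very simple graph game. If Maker wants a cycle of length $m+1$, then $p_c=\Theta(1/n)$, and (ii) lets her win against any fixed bias for $p=\omega(n^{-1+1/m})$.

\begin{prop}\label{prop:sharp}
For all $m\geq2$ and $\eps>0$ there is $b$ such that, for $p\leq n^{-1+1/m-\eps}$, Breaker a.a.s.\ can prevent a cycle of length $m+1$ in the $(m:b)$ game on $G_{n,p}$.
\end{prop}

{\bf Connector-Breaker and Walker-Breaker games.} In these variants Maker is restricted. \emph{Connector}, introduced by London and Pluh\'ar~\cite{LP}, has to keep her graph connected. \emph{Walker}, introduced by Espig, Frieze, Krivelevich and Pegden~\cite{EFKP}, moves along a walk of length at most $m$ that starts at her current position and avoids Breaker's edges, and she claims the edges of this walk. Every strategy for Walker is also one for Connector and for Maker.

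On random boards the restrictions are severe. Clemens, Kirsch and Mogge~\cite{CKM} showed that the $(2:2)$ Connector-Breaker connectivity game on $G_{n,p}$ has threshold $n^{-2/3+o(1)}$. Clemens, Gupta and Mogge~\cite{CGM} proved that, for $p\geq n^{-2/3+\eps}$, Walker obtains a Hamilton cycle in the $(2:2)$ game, and indeed any property that is locally resilient at that density. Following~\cite{LP}, they discuss whether such thresholds approach those of Maker-Breaker games when the biases grow. We answer this for all properties at once.

\begin{thm}\label{thm:walker}
Let $\cP$ be an increasing graph property, and suppose that $G_{n,q}$ a.a.s.\ has $\cP$. In each of the following cases, Walker a.a.s.\ has a strategy to occupy a graph with property $\cP$ in the $(m:b)$ game on $G_{n,p}$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\eps\in(0,1)$ is fixed, $m\geq 30\eps^{-2}$, $b=b(n)$ is arbitrary and $p\geq b\,n^{\eps}\max\{q,1/n\}$.
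\item $b$ and $\delta\in(0,1)$ are fixed, $m\geq C(b,\delta)\ln^2n$ and $p\geq(1+\delta)\max\{q,\ln n/n\}$.
\end{enumerate}
\end{thm}

Thus every known threshold for $G_{n,p}$ yields a result on Walker-Breaker games that is optimal up to $n^\eps$ for fixed $b$. This applies to clique factors~\cite{JKV}, to powers of Hamilton cycles~\cite{KNP,R} and to containing all spanning trees of bounded degree~\cite{M}. For an arbitrary property, one may use the bound on $q$ given by the theorem of Park and Pham~\cite{PP}.

\medskip

{\bf The square of a Hamilton cycle.} By Proposition~\ref{prop:sharp}, results of this strength for a small bias must use the structure of the property. Problem~6.1 in~\cite{CGM} asks for such a result: can Walker occupy the square of a Hamilton cycle in the $(2:2)$ game when $p\geq n^{-1/2+\eps}$? This property is not locally resilient at that density, and the method of~\cite{CGM} gives only the square of an almost spanning cycle. We solve the problem, for any fixed bias of Breaker.

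\begin{thm}\label{thm:square}
Let $\eps>0$ and $b\in\mathbb N$ be fixed and let $p\geq n^{-1/2+\eps}$. Then, in the $(2:b)$ game on $G_{n,p}$, Walker a.a.s.\ has a strategy to occupy the square of a Hamilton cycle.
\end{thm}

The exponent is optimal, since for $p\leq n^{-1/2}$ the expected number of such squares in $G_{n,p}$ tends to $0$. The route suggested in~\cite{CGM} goes through triangle resilience~\cite{FSST}, which we do not use. Instead, Walker uses her two steps to give \emph{every} pair of vertices many common neighbours, which is impossible with bias $1$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects our tools. Theorems~\ref{thm:maker} and~\ref{thm:walker}, the corollary and the proposition are proved in Section~\ref{sec:ahead}. The rest of the paper proves Theorem~\ref{thm:square}. In Section~\ref{sec:structures} we state a technical lemma and use it to find the square of a Hamilton cycle in suitable subgraphs of $G_{n,p}$. Section~\ref{sec:strategy} shows how Walker occupies such a subgraph, and Section~\ref{sec:technical} proves the technical lemma. Section~\ref{sec:concluding} contains a further consequence and some open problems.

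\subsection{Notation}
We identify graphs with their edge sets, so $G_\rho$ is the random subgraph of $G$ that keeps each edge with probability $\rho$. We write $N_G(v)$ for the neighbourhood of $v$, $e_G(S)$ for the number of edges inside $S$, and $e_G(S,T)$ for the number of pairs $(y,z)\in S\times T$ with $yz\in G$. A \emph{square path} is a sequence of distinct vertices in which any two vertices at distance at most $2$ in the sequence are adjacent. Walker's graph is denoted by $W$, and her starting vertex is arbitrary. All our games are determined, so if Maker or Walker cannot win, then Breaker has a deterministic winning strategy. We assume throughout that $n$ is large.

\section{Preliminaries}\label{sec:prelim}

\subsection{A box game}
We need a variant of the Box game from~\cite{CE} in which one move may affect many boxes. There are $M$ items. Each has a \emph{danger} that starts at $0$ and never decreases. An item may become \emph{finished}, and then it stays so. Time is divided into periods. At the start of a period an unfinished item of largest danger is selected, and it is finished by the start of the next period.

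\begin{lemma}\label{lem:box}
Let $d>0$. Suppose that, for every $j\geq1$, at most $j/2$ items gain $d$ or more in danger during any $j$ consecutive periods. Then an item that is unfinished at the start of a period has danger less than $(\log_2M+3)d$ throughout that period.
\end{lemma}

\begin{proof}
Suppose that this fails in period $T$, and let $J=\lfloor\log_2M\rfloor+2$. No item gains $d$ in a single period, so the item selected in period $T$ has danger at least $Jd$ at its start. For $1\leq i\leq J$, let $T_i$ be the last period up to $T$ at whose start all unfinished items have danger below $id$, and put $n_i=T-T_i$. Then $1\leq n_J\leq\dots\leq n_1\leq M$.

For $i<J$, the $n_{i+1}$ items selected in the periods $T_{i+1}+1,\dots,T$ have danger at least $(i+1)d$ when selected, but had danger below $id$ at the start of period $T_i$. They all gain $d$ within $n_i$ periods, so $n_{i+1}\leq n_i/2$. This gives $M\geq2^{J-1}>M$, a contradiction.
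\end{proof}

\subsection{Disjoint representatives}
We use Haxell's extension of Hall's theorem in the following weakened form.

\begin{thm}[\cite{H}]\label{thm:haxell}
Let $\mathcal H_1,\dots,\mathcal H_t$ be $r$-uniform hypergraphs on a common vertex set. Suppose that for every non-empty $I\subseteq[t]$ and every set $Y$ of at most $2r|I|$ vertices, some edge of $\bigcup_{i\in I}\mathcal H_i$ misses $Y$. Then there are pairwise disjoint edges $h_i\in\mathcal H_i$, $i\in[t]$.
\end{thm}

\subsection{Probabilistic tools}
We use Chernoff's inequalities for binomial and hypergeometric variables~\cite{JLR}. In particular, a binomial variable $Z$ satisfies $\Prob(Z\geq t)\leq e^{-t}$ for $t\geq7\Exp Z$. A union bound then gives the next claim.

\begin{clm}\label{clm:disc}
Let $x=x(n)\in(0,1]$. A.a.s.\ $G\sim G_{n,x}$ satisfies
\begin{enumerate}[label=\upshape(\alph*)]
\item $e_G(S,T)\leq14x|S||T|+6(|S|+|T|)\ln n$ for all vertex sets $S,T$;
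\item $e_G(S)\geq x|S|^2/3$ for all vertex sets $S$ with $|S|\geq\ln^2n/x$.
\end{enumerate}
\end{clm}

We also need two standard facts about the diameter~\cite{B,CL}. For fixed $\alpha>0$, a.a.s.
\begin{equation}\label{eq:diam}
\diam(G_{n,x})\leq
\begin{cases}
\lceil1/\alpha\rceil+1&\text{if }x\geq n^{-1+\alpha},\\
\ln n&\text{if }x\geq(1+\alpha)\ln n/n.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:coins}
Independent coins with success probability $\rho$ are tossed in an adaptive order. Along the way, pairwise disjoint sets of $j$ coins are marked, each at a moment when none of its coins has been tossed. For $t\geq eM\rho^j$, the probability that at least $t$ of the first $M$ marked sets contain only successes is at most $(eM\rho^j/t)^t$.
\end{lemma}

\begin{proof}
We may assume that $t$ is an integer. For $t$ given indices, the marked sets with these indices contain only successes with probability at most $\rho^{jt}$, since each of their $jt$ coins is designated before it is tossed. There are at most $(eM/t)^t$ choices of indices.
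\end{proof}

The last tool is a special case of the polynomial concentration theorem of Kim and Vu.

\begin{thm}[\cite{KV}]\label{thm:kimvu}
Let $Z$ be a multilinear polynomial of bounded degree, with non-negative coefficients, in at most $n^2$ independent indicator variables. Suppose that, for some constant $c>0$, every partial derivative of $Z$ of positive order has expectation at most $n^{-c}\Exp Z$. Then $\Prob(|Z-\Exp Z|>\Exp Z/2)=n^{-\omega(1)}$.
\end{thm}

\section{Looking ahead}\label{sec:ahead}

As in~\cite{BL,FKN}, we fix a winning strategy for Breaker and let his opponent generate a random set while she plays. The new point is that she can work out Breaker's answer \emph{before} she moves. If the answer would hit the random set, she adds the threatened element to her move and asks again.

\begin{lemma}\label{lem:ahead}
Let $\rho\in(0,1]$ and $\beta=1-(1-\rho)^b$.
\begin{enumerate}[label=\upshape(\alph*)]
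\item If Breaker wins the $(m:b)$ game for $\cF$ on a board $Y$, then $\Prob(Y_\rho\in\cF)\leq\rho|Y|\beta^m$.
\item Let $k,D\in\mathbb N$ and $m\geq k(D+1)$. If Breaker wins the $(m:b)$ Walker-Breaker game for $\cP$ on a graph $G$, then $\Prob(G_\rho\in\cP\text{ and }\diam(G_\rho)\leq D)\leq\rho\,e(G)\beta^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a deterministic winning strategy for Breaker. Give every element of $Y$ a coin with success probability $\rho$, so that the successful elements form $Y_\rho$. We construct a play, tossing coins as we go, such that the following holds before each move of Maker.
\begin{itemize}
\item[$(*)$] Every element whose coin has been tossed with success belongs to Maker. Every element of Breaker has been tossed without success.
\end{itemize}
A \emph{turn} proceeds as follows.
\begin{enumerate}
\item Toss the untossed coins in a fixed order until some element $e$ is successful, and put $T=\{e\}$. If there is no such element, stop.
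\item Let $S(T)$ be the set that Breaker would claim if Maker now claimed $T$. Toss the untossed coins of $S(T)$ one by one, until one is successful or none is left.
\item If there was no success in step (2), then Maker claims $T$, Breaker answers with $S(T)$, and the turn ends. If some $f$ was successful and $|T|<m$, add $f$ to $T$ and return to step (2). If some $f$ was successful and $|T|=m$, declare an \emph{overflow} and stop.
\end{enumerate}
After stopping we toss all remaining coins.

At the start of step (2), every success so far lies in $T$ or belongs to Maker, so none lies in $S(T)$. Hence a completed turn preserves $(*)$. If we stop without an overflow, then Maker owns all of $Y_\rho$ in a play in which Breaker has followed his winning strategy. So $Y_\rho\in\cF$ is possible only if there is an overflow.

Whatever happened before, an execution of step (2) produces a success with probability at most $\beta$, because $|S(T)|\leq b$. A turn that passes step (1) therefore overflows with conditional probability at most $\beta^m$. At most $|Y_\rho|$ turns pass step (1). Thus an overflow has probability at most $\Exp|Y_\rho|\cdot\beta^m=\rho|Y|\beta^m$.

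(b) We use the same procedure on $Y=E(G)$, with $k$ in place of $m$ in step (3). The move associated with $T$ is now a shortest walk from Walker's position that traverses all edges of $T$ and avoids Breaker's edges, with ties broken by a fixed rule. The set $S(T)$ is Breaker's answer to this move. If there is no such walk of length at most $m$, we also stop. Walker may claim edges outside $G_\rho$, but this affects neither $(*)$ nor the bound $\rho\,e(G)\beta^k$ on the probability of an overflow.

By $(*)$, Breaker never owns an edge of $G_\rho$. If $\diam(G_\rho)\leq D$, the walk therefore has length at most $|T|(D+1)\leq m$. In that case Walker claims all of $G_\rho$ unless there is an overflow, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maker}]
Let $\rho=q/p$, so that $(X_p)_\rho$ is distributed as $X_q$. Condition on $X_p$, and apply Lemma~\ref{lem:ahead}(a) whenever Breaker wins on $X_p$. This gives
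\[
\Prob(X_q\in\cF)\leq\Prob(\text{Maker wins on }X_p)+\rho\,\Exp|X_p|\,\beta^m ,
\]
and $\rho\,\Exp|X_p|=qN$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maker}]
The error term in Theorem~\ref{thm:maker} is at most $qN(bq/p)^m$. For (i), take $p=1$ and $q=p_c$. The error is at most $1/4$, so the deterministic event that Maker wins has positive probability.

For (ii), note that $Np_c\geq1/2$ by Markov's inequality, and take $q=tp_c$ with an integer $t$ that tends to infinity slowly enough. Then $q\leq p$ and the error tends to $0$. Moreover $\Prob(X_q\in\cF)\geq1-2^{-t}$, since $X_q$ can be coupled to contain $t$ independent copies of $X_{p_c}$.

For (iii), the error is at most $N\big(1-(\delta/(1+\delta))^b\big)^m$, which tends to $0$ if $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walker}]
Let $x=\rho p$ and $m\geq k(D+1)$. Averaging Lemma~\ref{lem:ahead}(b) over the board gives
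\[
\Prob(\text{Walker wins on }G_{n,p})\geq\Prob\big(G_{n,x}\in\cP\text{ and }\diam(G_{n,x})\leq D\big)-n^2\beta^k .
\]
For (i), take $\rho=n^{-\eps/2}/b$, $D=\lceil2/\eps\rceil+1$ and $k=\lceil5/\eps\rceil$. Then $k(D+1)\leq30\eps^{-2}$, $x\geq\max\{q,n^{-1+\eps/2}\}$ and $n^2\beta^k\leq n^{-1/2}$. For (ii), take $\rho=1/(1+\delta/2)$ and $D=\lceil\ln n\rceil$. Then $x\geq(1+\delta/3)\max\{q,\ln n/n\}$, and $\beta<1$ is a constant, so some $k=O(\ln n)$ gives $n^2\beta^k\to0$. In both cases the first term tends to $1$ by~\eqref{eq:diam}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Consider the equivalence relation on the $(m+1)$-cycles of $G_{n,p}$ that is generated by sharing an edge, and call the union of a class a \emph{cluster}. Let $t=\lceil3/\eps\rceil$. A cluster with more than $(m+1)t$ edges contains cycles $C_0,\dots,C_t$ such that each $C_i$ with $i\geq1$ has an edge inside and an edge outside the union of the earlier ones.

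The new edges of $C_i$ split into paths with old endpoints and new inner vertices. Such a path has $j\leq m$ edges, so it multiplies the expected number of copies of the union by at most $n^{j-1}p^j\leq n^{-\eps}$. The expected number of these unions is thus $O((np)^{m+1}n^{-\eps t})=o(1)$, and a.a.s.\ all clusters have at most $(m+1)t$ edges.

With $b=m(m+1)t$, Breaker can claim all free edges of every cluster that Maker has just entered. Then Maker gets at most $m$ edges of each cluster.
\end{proof}

\section{Good structures in $G_{n,p}$}\label{sec:structures}

We turn to Theorem~\ref{thm:square}. By monotonicity we may assume that $\eps<1/10$ and $p=n^{-1/2+\eps}$. In this section and in Section~\ref{sec:technical} we let
\[
q=n^{-1/2+\eps/2},\qquad G\sim G_{n,p},\qquad \Gamma=G_{q/p}\sim G_{n,q}.
\]
Walker will aim for a subgraph of the following kind.

\begin{dfn}
A subgraph $W\subseteq G$ is \emph{rich} if
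\begin{enumerate}[label=(W\arabic*)]
\item any two vertices have at least $np^2/\ln^9n$ common neighbours in $W$, and
\item $e(\Gamma\setminus W)\leq n^{2-\eps/3}q$.
\end{enumerate}
\end{dfn}

\subsection{Ladders}
\begin{dfn}
A \emph{ladder} is a graph on disjoint ordered pairs $P_0,\dots,P_{\ell+1}$, called \emph{rungs}, with the following edges. Each \emph{inner} rung $P_1,\dots,P_\ell$ is an edge, and any two consecutive rungs are joined by exactly three of the four possible edges. A copy of the ladder \emph{links} two ordered pairs if they are the images of $P_0$ and $P_{\ell+1}$.
\end{dfn}

A ladder with $\ell$ inner rungs has $4\ell+3$ edges. If we add its end rungs as edges, it becomes a chain of triangles in which consecutive triangles share an edge. This has a useful consequence.

\begin{obs}\label{obs:grow}
A ladder with its end rungs added can be grown from any of its edges by adding one vertex at a time, each with exactly two earlier neighbours. In particular, it can be grown rung by rung from either end.
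\end{obs}

A square path $v_1v_2\dots v_{2\ell+4}$ is an example, with rungs $(v_{2i+1},v_{2i+2})$. Given $k$ and $W$, we call a vertex set $R$ \emph{$t$-linking} if the following holds for every ladder $L$ with $2k$ rungs and every $t'\leq t$. For any $2t'$ pairwise disjoint ordered pairs $Q_1,Q_1',\dots,Q_{t'},Q'_{t'}$ outside $R$, there are vertex-disjoint copies of $L$ in $W$, with inner vertices in $R$, such that the $i$-th copy links $Q_i$ and $Q_i'$.

\begin{lemma}[Main Technical Lemma]\label{lem:technical}
There is an odd integer $k=k(\eps)\geq3$ such that a.a.s.\ the following holds for every rich $W$. There are pairwise disjoint non-empty vertex sets $R_1,\dots,R_9$ of total size $o(n)$ such that, with $Z=R_7\cup R_8\cup R_9$,
\begin{enumerate}[label=\upshape(\alph*)]
\item each of $R_1,\dots,R_6$ is $k|Z|$-linking;
\item each of $R_7,R_8,R_9$ is $n^{1-\eps/20}$-linking.
\end{enumerate}
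\end{lemma}

The proof is given in Section~\ref{sec:technical}. For these sets and the stated values of $t$, we note a simple consequence. Any $t$ or fewer disjoint pairs outside $R_i$ have distinct common $W$-neighbours in $R_i$. Indeed, link them to arbitrary dummy pairs and keep one vertex of the first inner rung. By adding dummy partners, the same holds for single vertices in place of pairs.

\subsection{Finding the square of a Hamilton cycle}
We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Absorbers made of a cyclic backbone and connecting paths come from Nenadov and \v{S}kori\'c~\cite{NS}; see also~\cite{FSST}.

\begin{lemma}\label{lem:square}
A.a.s.\ every rich $W$ contains the square of a Hamilton cycle.
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:technical}, and that $\Gamma$ satisfies Claim~\ref{clm:disc}(b), has at most $n^2q$ edges and has all codegrees at most $2nq^2$.

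\smallskip
\emph{Step 1: absorbers.} For each $z\in Z$ we choose, in this order, a neighbour $v\in R_1$ of $z$, common neighbours $u\in R_2$ and $v'\in R_3$ of $z$ and $v$, and a common neighbour $u'\in R_4$ of $z$ and $v'$. We can do so with all chosen vertices distinct. Then $u\,v\,z\,v'u'$ is a square path in $W$.

Using $R_5$, we link $(u_0,v_0):=(u,v)$ and $(u_{2k-1},v_{2k-1}):=(u',v')$ by a ladder with rungs $(u_j,v_j)$ in which the missing edges are the pairs $u_ju_{j+1}$. Thus $u_jv_jv_{j+1}u_{j+1}$ is a square path for $0\leq j\leq 2k-2$.

Finally, order $Z$ arbitrarily and apply the linking property of $R_6$ once, to obtain the following square paths. For every $z$ and $1\leq j\leq k-1$, an \emph{outer path} leads from $(v_j,u_j)$ to $(u_{j+k},v_{j+k})$. For every $z$ but the last, a further path leads from its pair $(v_k,u_k)$ to the pair $(u_0,v_0)$ of the next vertex of $Z$. Every rung is used at most once here, and there are fewer than $k|Z|$ paths.

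The structure belonging to $z$ can be traversed from $(u_0,v_0)$ to $(v_k,u_k)$ in two ways. Read indices modulo $2k$. In the first way, having entered an even rung $j$ as $(u_j,v_j)$, we continue with $(v_{j+1},u_{j+1})$ and then follow an outer path to rung $j+1+k$. In the second way we continue with $(v_{j-1},u_{j-1})$, passing through $z$ if $j=0$, and then follow an outer path to rung $j-1+k$. In both cases we stop on reaching $(v_k,u_k)$. Since $k$ is odd, $\gcd(k\pm1,2k)=2$. So both traversals use all rungs and all outer paths, and only the second one uses $z$.

Concatenating the first traversals gives a square path $Q$ that misses $Z$. For every $Z'\subseteq Z$ there is a square path on $V(Q)\cup Z'$ with the same first two and last two vertices.

\smallskip
\emph{Step 2: covering.} We claim that every set $U$ of size at least $n^{1-\eps/10}$ contains a square path of $W$ with at least $n^{\eps/2}$ vertices. By Claim~\ref{clm:disc}(b), the graph $\Gamma[U]$ has average degree at least $2q|U|/3$, and a vertex of degree $d$ in it lies in at least $qd^2/3-\ln^4n/q$ of its triangles. By convexity, $\Gamma[U]$ has at least $q^3|U|^3/25\geq n^{2+0.7\eps}q/25$ triangles. By (W2), at most $2nq^2\cdot n^{2-\eps/3}q=2n^{2+2\eps/3}q$ of them are not in $W$.

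Now repeatedly delete from $(\Gamma\cap W)[U]$ an edge that lies in fewer than $n^{\eps/2}$ triangles. This destroys at most $n^{2+\eps/2}q$ triangles, so some edges remain. In the remaining graph the required square path can be found greedily.

Hence all but at most $n^{1-\eps/10}$ vertices outside $V(Q)\cup Z$ can be covered by at most $n^{1-\eps/2}$ disjoint square paths. Give the uncovered vertices distinct neighbours in $R_7$, and regard the resulting edges as square paths too.

\smallskip
\emph{Step 3: closing the cycle.} We now have disjoint square paths $Q_1=Q,Q_2,\dots,Q_t$, with $t\leq n^{1-\eps/20}$, that cover all vertices outside $Z$ and miss $R_8\cup R_9$. Link the last two vertices of $Q_j$ to the first two of $Q_{j+1}$ by a square path, where $Q_{t+1}=Q_1$. Use $R_8$ for odd $j$ and $R_9$ for even $j$, so that the pairs in each of the two applications are disjoint. This gives the square of a cycle that misses only a subset $Z'$ of $Z$. Replacing $Q$ by the path on $V(Q)\cup Z'$ completes the proof.
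\end{proof}

\section{Walker's strategy}\label{sec:strategy}

Theorem~\ref{thm:square} follows from the next lemma, in which $b$ may depend on $n$.

\begin{lemma}\label{lem:strategy}
Let $p\geq b\,n^{-1/2}\ln^5n$ and $\rho=1/(b\ln^4n)$, and let $\sigma\in(0,1]$ satisfy $np\sigma^2\geq4$. For every graph on $n$ vertices, fix a strategy of Breaker in the $(2:b)$ game on it. On $G\sim G_{n,p}$, Walker has a randomized strategy that generates $\Gamma=G_\sigma$ and a.a.s.\ achieves the following.
\begin{enumerate}[label=\upshape(\roman*)]
\item Any two vertices have at least $np^2\rho^2/4$ common neighbours in $W$.
\item $e(\Gamma\setminus W)\leq40b\sigma^2n^2p$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $p=n^{-1/2+\eps}$ and $\sigma=n^{-\eps/2}$. On every graph on which Breaker has a winning strategy, let him follow one. As $b$ is fixed, Lemma~\ref{lem:strategy} shows that a.a.s.\ Walker's graph is rich. By Lemma~\ref{lem:square} it a.a.s.\ contains the square of a Hamilton cycle. So Breaker has a winning strategy with probability $o(1)$.
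\end{proof}

\subsection{The setup}
Walker hides a random graph and reveals it where Breaker attacks, as in~\cite{CGM,FKN}. This alone cannot give (i). For a given pair $\{u,v\}$, Breaker can answer every edge $vz$ with $uz$. However, he can treat only few pairs in this way, and Walker repairs these by claiming a whole path $uzv$ in one move.

Every edge of $G$ gets a \emph{first coin} with success probability $\rho$ and a \emph{second coin} with success probability $\sigma$. Let $\Lambda$ and $\Gamma$ be the graphs of the edges whose first and second coin, respectively, is successful. The following terms refer to the first coins unless we say otherwise. An edge is \emph{open} if it is not Breaker's and its coin has not been tossed. It is \emph{stolen} if Breaker claimed it while it was open. It is \emph{won} if its coin was tossed with success during play. Walker will toss only the coins of open edges, and she will claim won edges at once. Hence an edge of $\Lambda$ can belong to Breaker only if it is stolen.

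Put $\mu=np^2$ and $h=\rho^2\mu/4$, and note that $\rho^2\mu\geq\ln^2n$. A vertex is \emph{finished} if it has no open edge. Its \emph{danger} is the number of stolen edges at it. A pair $\{u,v\}$ is \emph{finished} if it has at least $h$ common neighbours in $W$. Its \emph{danger} starts at $0$ and grows whenever Breaker steals an edge of a path $uzv$ in $G$. It grows by $1$ if the other edge of the path is already won, and by $\rho$ otherwise.

\subsection{Strategy description}
Walker plays in \emph{rounds} of six moves, so Breaker claims at most $6b$ edges per round. She keeps a \emph{current vertex} and a \emph{current pair}. At the start of a round, if either is finished or not yet chosen, she replaces it by an unfinished vertex or pair of largest danger. To \emph{go to} a vertex means to walk there in one move, along a path of length two without edges of Breaker, unless she is there already. A round consists of three sequences of two moves.

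\medskip
{\bf Sequence I:} Walker goes to the current vertex. In her next move she tosses the first coins of its open edges until one is successful or none is left. In case of a success, she walks along that edge and back.

\medskip
{\bf Sequence II:} Let $\{u,v\}$ be the current pair. Walker goes to $u$. In her next move, unless the pair is finished by then, she walks along a path $uzv$ that has no edge of Breaker and is not yet contained in $W$.

\medskip
{\bf Sequence III:} Walker takes the first vertex with an edge that is open for the second coins. She then plays as in Sequence~I, with this vertex and the second coins.

\medskip
A sequence with nothing left to do consists of two empty moves. Walker stops when this is true for all three sequences, or when she cannot follow an instruction. All remaining coins are tossed afterwards. Thus the distribution of $(G,\Lambda,\Gamma)$ does not depend on the play.

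\subsection{Strategy discussion}
A.a.s.\ the following statements hold, and we assume them from now on.
\begin{enumerate}[label=(G\arabic*)]
\item $\Lambda$ has maximum degree at most $2np\rho$, and any two vertices have at least $0.9\rho^2\mu$ common neighbours in $\Lambda$.
\item $G$ and $\Lambda$ satisfy Claim~\ref{clm:disc}(a), with $x=p$ and $x=p\rho$, respectively.
\item As long as a pair $\{u,v\}$ has danger at most $\rho\mu/100$, at most $\rho^2\mu/5$ of the paths $uzv$ in $\Lambda$ contain an edge of Breaker.
\end{enumerate}
Only (G3) needs an explanation. Consider the moment when an edge of a path $uzv$ in $G$ is stolen for the first time. If the other edge is won, mark the coin of the stolen edge. If the coin of the other edge is untossed, mark the set of both coins. In the remaining case the path is not in $\Lambda$. While the danger is at most $\rho\mu/100$, there are at most $\rho\mu/100$ marks of the first kind and at most $\mu/100$ of the second. By Lemma~\ref{lem:coins}, each kind yields at most $\rho^2\mu/10$ paths of $\Lambda$, except with probability $e^{-\Omega(\ln^2n)}$. A union bound over the pairs gives (G3).

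\begin{clm}\label{clm:vertex}
Until Walker stops, every vertex has danger at most $100np/\ln^3n$.
\end{clm}

\begin{proof}
We apply Lemma~\ref{lem:box} to the vertices. Every execution of Sequence~I wins an edge at the current vertex or finishes it. So by (G1) a period has at most $2np\rho+1$ rounds, in which the total danger grows by at most $25b\rho np$. We may thus take $d=50b\rho np=50np/\ln^4n$. The claim follows, since the danger of a finished vertex no longer changes.
\end{proof}

\begin{clm}\label{clm:pair}
Until Walker stops, every unfinished pair has danger at most $\rho\mu/100$.
\end{clm}

\begin{proof}
We apply Lemma~\ref{lem:box} to the pairs, with $d=\rho\mu/\ln^2n$. A period has at most $\lceil h\rceil$ rounds. Consider $j$ consecutive periods and a set of $j'>j/2$ pairs. For a vertex $u$, let $S_u$ be the set of all $z$ such that $uz$ is stolen during these periods, and let $T_u$ be the set of partners of $u$ in the given pairs. Then
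\[
\sum_u|S_u|\leq14bhj\leq\frac{7j'\rho\mu}{\ln^4n},\qquad \sum_u|T_u|=2j',\qquad |S_u|\leq\frac{100np}{\ln^3n},
\]
where the last bound is Claim~\ref{clm:vertex}. By (G2), the total danger gained by the $j'$ pairs is at most
\[
\sum_u\big(e_\Lambda(S_u,T_u)+\rho\,e_G(S_u,T_u)\big)\leq\sum_u\big(28p\rho|S_u||T_u|+12(|S_u|+|T_u|)\ln n\big)=O\Big(\frac{j'\rho\mu}{\ln^3n}\Big).
\]
Here we used $\rho\mu\geq\ln^6n$. This is less than $j'd$, so not all of the $j'$ pairs gain $d$. Lemma~\ref{lem:box} now bounds the dangers by $(2\log_2n+3)d\leq\rho\mu/100$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strategy}]
By (G1), (G3) and Claim~\ref{clm:pair}, an unfinished pair is always joined by at least $0.7\rho^2\mu>h$ paths of length two without edges of Breaker. A finished pair is joined by such a path in $W$. So Walker can always go to any vertex, and she always finds the path required in Sequence~II. She therefore stops only when nothing is left to do, and then (i) holds.

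Every non-empty execution of Sequence~III wins an edge of $\Gamma$ or leaves a vertex without open edges for the second coins. Hence no edge is open for these coins after $e(\Gamma)+n$ rounds, and a.a.s.\ $e(\Gamma)+n\leq n^2p\sigma$. So at most $6bn^2p\sigma$ edges are stolen with respect to the second coins. By Lemma~\ref{lem:coins}, a.a.s.\ at most $40b\sigma^2n^2p$ of them lie in $\Gamma$. All other edges of $\Gamma$ are Walker's, which proves (ii).
\end{proof}

\section{Proof of the Main Technical Lemma}\label{sec:technical}

We return to the notation of Section~\ref{sec:structures}. Fix $\ell\geq4/\eps$ with $\ell\equiv2\pmod4$. Put $k=(3\ell+4)/2$, which is odd, and let $r=6\ell+4$ be the number of inner vertices of a ladder with $2k$ rungs. For a constant $K\geq1$, a \emph{reservoir of order $K$} is a union of $r$ disjoint \emph{boxes} of size $s=\lfloor n/\ln^Kn\rfloor$. We write $f\lesssim g$ if $f\leq g\ln^Cn$ for a constant $C=C(\eps,K)$.

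A.a.s.\ $G$ and $\Gamma$ have the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item $\Gamma$ has maximum degree at most $2nq$, and any two vertices $y,z$ satisfy $|N_\Gamma(y)\cap N_\Gamma(z)|\leq2nq^2$ and $|N_G(y)\cap N_\Gamma(z)|\leq2npq$.
\item Let $t\in[n]$, let $M$ be a set of at most $t$ disjoint pairs, and let $Y$ be a set of at most $2rt$ vertices outside these pairs. Then there are at most $t\ln^2n+14rt^2p^2$ choices of $P\in M$ and $y\in Y$ such that $y$ is a common neighbour of $P$ in $G$.
\end{enumerate}
Both follow from Chernoff's inequalities. In (T2) the count is binomial with mean at most $2rt^2p^2$, and there are $n^{O(t)}$ choices of $M$ and $Y$. We want our reservoirs to have two further properties.
\begin{enumerate}[label=(R\arabic*)]
\item Any two vertices have at least $sp^2/(2\ln^9n)$ common $W$-neighbours in each box.
\item Take a ladder with $\ell$ inner rungs, assign its inner vertices to distinct boxes, and take two disjoint ordered pairs outside these boxes. The number of copies that link the two pairs and respect the assignment is within a factor $2$ of $s^{2\ell}p^{4\ell+3}$ in $G$, and within a factor $2$ of $s^{2\ell}q^{4\ell+3}$ in $\Gamma$.
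\end{enumerate}

\begin{clm}\label{clm:count}
Any fixed reservoir a.a.s.\ satisfies {\upshape(R2)}.
\end{clm}

\begin{proof}
Let $x\in\{p,q\}$, so that $sx^2\geq n^{\eps/2}$. The number of copies is a polynomial in the edge indicators with mean $s^{2\ell}x^{4\ell+3}$. A non-empty set $S$ of edges of a potential copy fixes the images of a non-empty set $T$ of inner vertices. The derivative with respect to $S$ has expectation $s^{-|T|}x^{-|S|}$ times the mean.

If $T$ misses some inner rung, grow the ladder from both ends towards that rung. Observation~\ref{obs:grow} gives $|S|\leq2|T|$, so the ratio is at most $n^{-\eps/2}$. Otherwise $|T|\geq\ell$, and growing from one end gives $|S|\leq2|T|+3$. Then the ratio is at most $n^{-\eps\ell/2+3/2}\leq n^{-1/2}$. Theorem~\ref{thm:kimvu} and a union bound over $O(n^4)$ choices complete the proof.
\end{proof}

\begin{clm}\label{clm:link}
For every $K\geq1$ there is $K'\geq1$ with the following property. If {\upshape(T1)} and {\upshape(T2)} hold and $W$ is rich, then every reservoir of order $K$ with {\upshape(R1)} and {\upshape(R2)} is $(n/\ln^{K'}n)$-linking.
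\end{clm}

\begin{proof}
Let a ladder with rungs $P_0,\dots,P_{3\ell+3}$ and pairs $Q_i,Q_i'$ be given, and assign the inner vertices of the ladder to distinct boxes. By Theorem~\ref{thm:haxell} it suffices to show the following. For every set $I$ of $t\leq n/\ln^{K'}n$ indices, $t\geq1$, and every set $Y$ of at most $2rt$ vertices, some $i\in I$ has a copy in $W$ that links $Q_i$ and $Q_i'$ and whose inner vertices lie in their boxes and miss $Y$.

Choose $i\in I$ uniformly at random. Starting from $Q_i$, grow the \emph{left part} $P_1,\dots,P_{\ell+1}$ as in Observation~\ref{obs:grow}. Each vertex is chosen uniformly among the common $W$-neighbours, in its box, of its two earlier neighbours. Given $i$, grow the \emph{right part} $P_{3\ell+2},\dots,P_{2\ell+2}$ independently in the same way, starting from $Q_i'$. Let $f$ and $f'$ be the images of $P_{\ell+1}$ and $P_{2\ell+2}$. They are edges of $G$.

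\smallskip
\emph{The two parts are likely to miss $Y$.} We show by induction that each vertex $v$ of the left part lies in any given set $Y'$ of size at most $2rt$ with probability $\lesssim n^{-2\eps}+t/n$. We may assume that $Y'$ is contained in the box of $v$.

Let $v'$ and $v''$ be the two earlier neighbours of $v$. Call a value of $v'$ or of $v''$ \emph{heavy} if it is taken with probability greater than $1/t$. A vertex of $Q_i$ has no heavy value, and every other vertex has fewer than $t$. By induction, the probability that $v'$ or $v''$ takes a heavy value is $\lesssim n^{-2\eps}+t/n$.

Restrict the distribution of $(v',v'')$ to pairs without a heavy value and multiply it by $t$. As $v'$ and $v''$ range over disjoint sets, this is a fractional matching of total weight at most $t$ in a bipartite graph. By the integrality of network flows, it is a convex combination of matchings with at most $t$ edges. So by (T2) and (R1), the probability that neither value is heavy and $v\in Y'$ is at most
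\[
\frac1t\big(t\ln^2n+14rt^2p^2\big)\frac{2\ln^9n}{sp^2}\lesssim n^{-2\eps}+\frac tn .
\]
This completes the induction, which has a bounded number of steps. The right part is symmetric.

\smallskip
\emph{The pair $(f,f')$ is well spread.} Given $i$, every outcome of the left part has probability $\lesssim(np^2)^{-2\ell-2}$ by (R1). By (R2), at most $2s^{2\ell}p^{4\ell+3}$ outcomes end in a given edge. The same holds on the right. Hence $(f,f')$ takes each value with probability $\lesssim(n^2p)^{-2}$.

\smallskip
\emph{Few pairs cannot be joined.} Let $B$ consist of the edges of $\Gamma$ that meet $Y$ or are not in $W$. By (W2) and (T1),
\[
|B|\leq n^2q\,\big(n^{-\eps/3}+4rt/n\big).
\]
The \emph{middle part} is the ladder with rungs $P_{\ell+1},\dots,P_{2\ell+2}$, which has $\ell$ inner rungs. Call a possible value of $(f,f')$ \emph{blocked} if every copy of the middle part in $\Gamma$ that links $f$ and $f'$ and respects the boxes uses an edge of $B$.

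We count the copies of the middle part in $\Gamma$ that use an edge of $B$ and whose end rungs are edges of $G$. Grow such a copy from its edge in $B$, as in Observation~\ref{obs:grow}. Two of the $2\ell+2$ steps add one edge of $G$ and one of $\Gamma$, and the others add two edges of $\Gamma$. By (T1) there are $O\big(|B|(nq^2)^{2\ell}(npq)^2\big)$ such copies. By (R2), each blocked value accounts for at least $s^{2\ell}q^{4\ell+3}/2$ of them. So the number of blocked values is $\lesssim|B|n^2p^2/q$, and
\[
\Prob\big((f,f')\text{ is blocked}\big)\lesssim\frac{|B|}{n^2q}\lesssim n^{-\eps/3}+\frac tn .
\]

If $K'$ is large enough, then with positive probability both parts miss $Y$ and $(f,f')$ is not blocked. A copy of the middle part without edges of $B$ lies in $W$ and misses $Y$. Together the three parts form the required ladder.
\end{proof}

\subsection{Main proof}
Let $K_1$ be the constant $K'$ of Claim~\ref{clm:link} for $K=1$. Choose nine disjoint reservoirs, together with their boxes, uniformly at random and independently of $G$ and $\Gamma$. Let $R_1,\dots,R_6$ have order $1$, and let $R_7,R_8,R_9$ have order $K_1+1$.

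By Claim~\ref{clm:count} and Markov's inequality, a.a.s.\ $G$ and $\Gamma$ satisfy (T1) and (T2) and are such that, with probability at least $1/2$ over the reservoirs, all nine satisfy (R2). Fix such $G$ and $\Gamma$, and let $W$ be rich. By (W1) and Chernoff's inequality for hypergeometric variables, all nine reservoirs satisfy (R1) with probability $1-o(1)$. Hence some choice has both properties.

For this choice, Claim~\ref{clm:link} shows that $R_1,\dots,R_6$ are $(n/\ln^{K_1}n)$-linking. This gives (a), because $k|Z|=O(n/\ln^{K_1+1}n)$. The same claim with $K=K_1+1$ gives (b). \qed

\section{Concluding remarks}\label{sec:concluding}

{\bf The diameter game.} Balogh, Martin and Pluh\'ar~\cite{BMP} studied the $(2:b)$ game on $K_n$ in which Maker wants a spanning subgraph of diameter $2$. They showed that she wins for some $b=n^{1/8-o(1)}$ and loses for some $b=O(\sqrt{n/\ln n})$. Lemma~\ref{lem:strategy} with $p=\sigma=1$ shows that even Walker wins for $b\leq\sqrt n/\ln^5n$. So the threshold bias of this game is $n^{1/2+o(1)}$.

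\medskip

{\bf The bias of Walker.} Theorem~\ref{thm:walker}(i) needs a bias of order $\eps^{-2}$, because Walker may have to cross the whole graph for each of the $O(1/\eps)$ edges that she rescues in one move. Proposition~\ref{prop:sharp} shows only that a bias of order $1/\eps$ is necessary.

\begin{prob}
For graph properties that are invariant under isomorphism, does Theorem~\ref{thm:walker}(i) hold with $m=O(1/\eps)$?
\end{prob}

{\bf Small biases.} Our proof of Theorem~\ref{thm:square} relies on the fact that a square path is extended by two edges at a time, which is exactly one move of Walker. For the cube of a Hamilton cycle, Theorem~\ref{thm:walker} gives the density $n^{-1/3+\eps}$ only with a bias that depends on $\eps$.

\begin{prob}
Determine the threshold probability for occupying the cube of a Hamilton cycle in the $(2:2)$ Walker-Breaker game on $G_{n,p}$.
\end{prob}

\end{document}
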